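\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diam}{diam}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\title[Supercritical Keller--Segel systems on arbitrary domains]{Unbounded solutions of supercritical Keller--Segel systems on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44, 35K59, 35B35, 35J61, 92C17}
\keywords{Quasilinear Keller--Segel system, critical exponent, nonradial blow-up, stable solution, Baire category}

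\begin{document}
\begin{abstract}
In the fully parabolic quasilinear Keller--Segel system, solutions stay bounded when the ratio of sensitivity to diffusivity grows like a power of the density below $2/n$. The converse has been known for radial solutions on a ball. We prove it on every smooth bounded domain in $\R^n$, $n\ge2$. If the ratio is real analytic and grows faster than $u^{2/n}$, then at every mass a residual set of low-energy data generates unbounded solutions. At large mass, unboundedness is generic in the whole phase space, and critical growth suffices. We deduce infinite-time blow-up on arbitrary domains for bounded sensitivities and for chemotaxis with local sensing.
\end{abstract}
\maketitle

\section{Introduction}

Consider a Keller--Segel system in $\R^n$ with diffusivity $(1+u)^{m-1}$ and sensitivity $u(1+u)^{q-1}$. When $n\ge3$ and $m>q$, compressing a fixed mass into a ball of radius $\eps$ costs entropy of order $\eps^{-n(m-q)}$ and releases interaction energy of order $\eps^{2-n}$. Attraction wins this competition when
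\begin{equation}\label{eq:mq}
 m-q<\frac{n-2}{n}.
\end{equation}
For every $n\ge2$, under the opposite strict inequality, all solutions are global and bounded on every smooth bounded domain \cite{TW,ISY}.

Under \eqref{eq:mq}, unbounded solutions have been found among radial functions on a ball \cite{HWi,W10}. The argument shows that the free energy of radial equilibria is bounded below at each mass. A solution starting below that bound has no equilibrium to approach. Without symmetry, equilibria can concentrate along curves or other submanifolds, and the radial estimates do not apply. It has therefore remained open whether \eqref{eq:mq} forces unboundedness on a general domain.

Theorem~\ref{thm:main} shows that it does. We bound the energy only for \emph{stable} equilibria, and then prove that generic solutions cannot approach the others.

\subsection{Equation and main theorem}

Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded connected domain. We study
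\begin{equation}\label{eq:KS}
 \begin{aligned}
 u_t&=\diver\bigl(a(v)\,(D(u)\nabla u-S(u)\nabla v)\bigr),\\
 v_t&=\Delta v-v+u,
 \end{aligned}
 \qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega.
\end{equation}
The choice $a\equiv1$ gives the quasilinear system associated with volume filling \cite{PH}. The factor $a$ lets us treat local sensing at the same time. Throughout, we assume
\begin{equation}\label{eq:H}
 \begin{gathered}
 a,D,S\in C^\infty([0,\infty)),\qquad a>0,\quad D>0,\quad S(0)=0,\\
 \chi:=S/D\ \text{ is positive and real analytic on }(0,\infty).
 \end{gathered}
\end{equation}
Fix $p>n$. For $M>0$, the phase space and its tangent space are
\[
 X_M=\Bigl\{(u,v)\in W^{1,p}(\Omega)^2:\min u>0,\ \min v>0,\ \int u=M\Bigr\},
\]
\[
 E=\Bigl\{(\eta,k)\in W^{1,p}(\Omega)^2:\int\eta=0\Bigr\}.
\]
Integrals are over $\Omega$ unless indicated otherwise. Set
\[
 g(s)=\int_1^s\frac{d\tau}{\chi(\tau)},\qquad G(s)=\int_1^sg(\tau)\,d\tau,
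\]
and define the free energy
\begin{equation}\label{eq:F}
 \F(u,v)=\int\Bigl(G(u)-uv+\tfrac12|\nabla v|^2+\tfrac12v^2\Bigr).
\end{equation}
Each datum in $X_M$ generates a solution on a maximal interval $[0,T_{\max})$. We call the solution \emph{bounded} if $\sup_{t<T_{\max}}\|u(t)\|_\infty<\infty$, and write $\B_M\subset X_M$ for the set of such data. Bounded solutions are global. An unbounded solution blows up in finite or infinite time, in the sense that $\limsup_{t\uparrow T_{\max}}\|u(t)\|_\infty=\infty$.

\begin{theorem}[Unbounded solutions at every mass]\label{thm:main}
Assume \eqref{eq:H} and
\begin{equation}\label{eq:super}
 \lim_{s\to\infty}s^{-2/n}\chi(s)=\infty.
\end{equation}
For every $M>0$ the following hold.
\begin{enumerate}
\item There is $K>0$ such that the open set $\{\F<-K\}\subset X_M$ is nonempty and meets $\B_M$ in a meagre set.
\item Smooth data with unbounded solutions are dense in $X_M$ for the norm of $L^1(\Omega)\times W^{1,1}(\Omega)$.
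\end{enumerate}
\end{theorem}

A set is \emph{meagre} if it is a countable union of nowhere dense sets, and its complement is \emph{residual}. Since $X_M$ is a Baire space, (i) implies that unbounded solutions exist.

Hypothesis \eqref{eq:super} cannot be weakened to a positive lower limit. Indeed, for $n=2$, $a=D=1$ and $S(u)=u$, all solutions of small mass are bounded \cite{NSY}.

\subsection{Radial solutions and earlier results}

Horstmann--Winkler \cite{HWi} and Winkler \cite{W10} constructed unbounded radial solutions throughout the range \eqref{eq:mq}. Finite-time blow-up was then obtained by Winkler \cite{W13} for $m=q=1$ and $n\ge3$. Cie\'slak--Stinner \cite{CS12,CS15} and Cao--Fuest \cite{CF} extended it to large parts of the range $q>0$; see also the recent criterion of Lin--Zhang \cite{LZ}. These results all concern radial solutions. Without symmetry, the energy method has been carried out for the minimal system in the plane at large mass \cite{HWa,SS}.

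For general coefficients and $n\ge3$, the radial theory in \cite{W10,CF} also assumes a Pohozaev-type condition,
\[
 \int_1^s\frac{\tau\,d\tau}{\chi(\tau)}\le\frac{n-2-\vartheta}{n}\,G(s)+C(1+s)
 \qquad\text{for some }\vartheta>0.
\]
We do not need it. For example, Theorem~\ref{thm:main} covers $\chi(s)=s(1+s)^{2/n-1}\log(e+s)$, which violates this condition.

On the other hand, we use the analyticity of $\chi$, and we obtain a residual set of data rather than an open one. Our proof does not decide whether the blow-up time is finite.

\subsection{Large mass and infinite-time blow-up}

At large mass, the restriction on the initial energy disappears and critical growth is enough.

\begin{theorem}[Generic unboundedness at large mass]\label{thm:large}
Assume \eqref{eq:H} and
\begin{equation}\label{eq:crit}
 \liminf_{s\to\infty}s^{-2/n}\chi(s)>0.
\end{equation}
There is $M_*=M_*(\Omega,\chi)$ such that $\B_M$ is meagre in $X_M$ for every $M>M_*$.
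\end{theorem}

\begin{corollary}[Power-law coefficients]\label{cor:power}
Let $a\equiv1$, $D(u)=(1+u)^{m-1}$ and $S(u)=u(1+u)^{q-1}$, where $m,q\in\R$. On every smooth bounded domain, \eqref{eq:mq} implies the existence of unbounded solutions at every mass. If $m-q\le(n-2)/n$, generic solutions of large mass are unbounded. When $q\le0$, all these solutions blow up in infinite time.
\end{corollary}

\begin{corollary}[Local sensing]\label{cor:local}
On every smooth bounded domain in $\R^n$, $n\ge3$, the Neumann problem for
\[
 u_t=\Delta(ue^{-v}),\qquad v_t=\Delta v-v+u
\]
has solutions of every mass that blow up in infinite time. At large mass, their data form a residual subset of $X_M$.
\end{corollary}

Infinite-time blow-up in these two settings was proved for radial solutions by Winkler \cite{W19} and Fujie--Senba \cite{FS}, respectively.

\subsection{Proof strategy}

The main step is Theorem~\ref{thm:semistable}: semistable equilibria have bounded mass, and at fixed mass their energy is bounded below. In the plane this follows from Hersch's spherical test functions, used as in Choi--Seo \cite[Proposition~A.1]{ChoiSeo}.

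For $n\ge3$, the signal of a semistable equilibrium solves a semilinear elliptic equation and has Morse index at most one. It is therefore locally stable away from a single point. There we combine the Sternberg--Zumbrun inequality \cite{SZ} with the higher-integrability argument of Cabr\'e--Figalli--Ros-Oton--Serra \cite{CFRS}. Adding a constant inside the test function also yields uniform integrability of the density, at every scale.

If mass accumulated near the exceptional point, it would thus have to spread over many dyadic scales. The inner half of the mass would then raise the signal far above its level farther out. This is incompatible with supercritical growth of $\chi$, because $g(u)-v$ is constant. A Pohozaev identity turns the absence of concentration into the energy bound; see Section~\ref{sec:higher}.

The dynamical step has two parts. Bounded solutions converge, by the method of Simon \cite{Simon}; compare \cite{FLP} for the minimal system. Backward uniqueness for the adjoint equation then shows that only a meagre set of data converges to unstable equilibria. This mechanism is classical for semilinear equations \cite{Henry}, and Choi--Seo \cite{ChoiSeo} use it to prove generic singularity formation for the two-dimensional parabolic--elliptic model. Sections~\ref{sec:flow} and~\ref{sec:meagre} give a version for \eqref{eq:KS} that requires no compactness of the set of equilibria.

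\section{Energy and second variations}

\subsection{Equilibria}

Solutions conserve $\int u$ and satisfy
\begin{equation}\label{eq:diss}
 \frac d{dt}\F(u,v)=-\mathcal D,\qquad
 \mathcal D=\int a(v)S(u)|\nabla(g(u)-v)|^2+\int(\Delta v-v+u)^2.
\end{equation}
An \emph{equilibrium} is a stationary solution in $X_M$. By \eqref{eq:diss}, equilibria are the smooth positive solutions of
\begin{equation}\label{eq:stat}
 -\Delta v+v=u,\qquad g(u)=v+\mu,\qquad\partial_\nu v=0,
\end{equation}
where $\mu\in\R$. In particular $\nabla u=\chi(u)\nabla v$ and $\int v=M$.

The function $g$ is increasing and $G\ge0$. Also $g(0+)=-\infty$, because $\chi(s)\le Cs$ near zero. Introduce the pressure
\[
 P(s)=sg(s)-G(s)=\int_1^s\frac{\tau\,d\tau}{\chi(\tau)}.
\]
At an equilibrium, $\nabla P(u)=u\nabla v$ and
\begin{equation}\label{eq:Fstat}
 \mathcal E:=\int(|\nabla v|^2+v^2)=\int uv,\qquad
 \F=\int G(u)-\frac{\mathcal E}2=\frac{\mathcal E}2+\mu M-\int P(u).
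\end{equation}

\subsection{The Hessian and the linearized equation}

Let $L^2_0$ denote the mean-zero functions in $L^2(\Omega)$. The Hessian of $\F$ at an equilibrium is
\[
 Q(\eta,k)=\int\Bigl(\frac{\eta^2}{\chi(u)}-2\eta k+|\nabla k|^2+k^2\Bigr),
 \qquad(\eta,k)\in L^2_0\times H^1.
\]
The equilibrium is \emph{semistable} if $Q\ge0$, and \emph{unstable} otherwise. Taking $(\eta,k)=(\chi(u)\phi,\phi)$ shows that a semistable equilibrium satisfies
\begin{equation}\label{eq:Q0}
 Q_0(\phi):=\int\bigl(|\nabla\phi|^2+\phi^2-\chi(u)\phi^2\bigr)\ge0
 \qquad\text{whenever }\int\chi(u)\phi=0.
\end{equation}

\begin{lemma}[Growing modes]\label{lem:mode}
At an unstable equilibrium, the linearization of \eqref{eq:KS} has a positive eigenvalue with a smooth eigenfunction in $E$.
\end{lemma}
\begin{proof}
Let $\mathcal K=-\diver(a(v)S(u)\nabla\,\cdot\,)$, with Neumann conditions. The flux in \eqref{eq:KS} is $a(v)S(u)\nabla(g(u)-v)$, so the linearized system is
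\[
 \eta_t=-\mathcal K\bigl(\eta/\chi(u)-k\bigr),\qquad k_t=\Delta k-k+\eta.
\]
Minimize $Q$ subject to $\int\eta\,\mathcal K^{-1}\eta+\int k^2=1$. The constraint is weakly continuous on $L^2_0\times H^1$, and $Q\ge c(\|\eta\|_2^2+\|k\|_{H^1}^2)-C\|k\|_2^2$. Hence a minimizer exists, with value $-\lambda<0$. It satisfies
\[
 \eta/\chi(u)-k=-\lambda\mathcal K^{-1}\eta+\text{const},\qquad
 -\Delta k+k-\eta=-\lambda k,\qquad\partial_\nu k=0.
\]
Elliptic regularity makes it smooth. Applying $\mathcal K$ to the first equation shows that $\lambda$ is an eigenvalue.
\end{proof}

The next two sections prove the following estimate, which does not use analyticity.

\begin{theorem}[Bounds for semistable equilibria]\label{thm:semistable}\leavevmode
\begin{enumerate}
\item Under \eqref{eq:crit}, there is $M_*$ such that every semistable equilibrium has mass at most $M_*$.
\item Under \eqref{eq:super}, for each $M>0$ there is $K>0$ such that every semistable equilibrium of mass $M$ has $\F\ge-K$.
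\end{enumerate}
\end{theorem}

\section{Planar domains and conformal test functions}\label{sec:plane}

\begin{proof}[Proof of Theorem~\ref{thm:semistable} for $n=2$]
Hersch's lemma \cite{Hersch} states that a nonatomic finite measure on the unit sphere can be moved by a M\"obius transformation so that its center of mass is zero. Composing with inverse stereographic projection gives a conformal embedding $\Psi:\Omega\to\mathbb S^2$ with $\int\chi(u)\Psi=0$. Its Dirichlet integral is twice the area of its image, so it is at most $8\pi$. Summing \eqref{eq:Q0} over the three components of $\Psi$ gives
\begin{equation}\label{eq:Hersch}
 \int\chi(u)\le8\pi+|\Omega|.
\end{equation}
Under \eqref{eq:crit} we have $s\le C(1+\chi(s))$, which proves (i).

Under \eqref{eq:super}, estimate \eqref{eq:Hersch} provides $s_1$, independent of the equilibrium, with $\int_{\{u>s_1\}}u\le M/2$. Put $s_0=M/(4|\Omega|)$. The set $\{s_0<u\le s_1\}$ carries mass at least $M/4$, so its measure is at least $M/(4s_1)$. Since $\int v=M$, it contains a point where $v\le4s_1$. Thus $\mu\ge g(s_0)-4s_1$. Finally $P(s)\le C(1+s)$, and \eqref{eq:Fstat} proves (ii).
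\end{proof}

\section{Semistable equilibria in higher dimensions}\label{sec:higher}

In this section $n\ge3$. For $x\in\overline\Omega$, write $B_\rho(x)=\{y\in\Omega:|y-x|<\rho\}$. Its measure is comparable to $\rho^n$ when $\rho\le\diam\Omega$. The Neumann Green function of $-\Delta+1$ satisfies the standard bounds
\begin{equation}\label{eq:Green}
 c|x-y|^{2-n}\le\Gamma_\Omega(x,y)\le C|x-y|^{2-n},\qquad
 |\nabla_x\Gamma_\Omega(x,y)|\le C|x-y|^{1-n}.
\end{equation}
Consequently, every equilibrium of mass $M$ satisfies
\begin{equation}\label{eq:L1}
 \int_{B_\rho(x)}\bigl(|\nabla v|+\rho^{-1}v\bigr)\le CM\rho.
\end{equation}

\subsection{Stable balls}

Call $B_\rho(x)$ \emph{stable} if $Q_0(\phi)\ge0$ for every Lipschitz function $\phi$ on $\Omega$ that vanishes outside $B_\rho(x)$. No condition is imposed on $\partial\Omega$.

\begin{lemma}[One exceptional point]\label{lem:point}
For every semistable equilibrium there is $x_0\in\overline\Omega$ such that $B_\rho(x)$ is stable whenever $|x-x_0|\ge3\rho$.
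\end{lemma}
\begin{proof}
Of two disjoint balls, at least one is stable. Otherwise $Q_0$ would be negative definite on a two-dimensional space, contradicting \eqref{eq:Q0}.

We may assume that some ball is not stable. Let $\rho_*$ be the infimum of the radii of such balls. It is positive, by the Sobolev inequality and the boundedness of $\chi(u)$. Choose a ball $B_r(x_0)$ that is not stable, with $r<2\rho_*$. If $\rho<\rho_*$, then $B_\rho(x)$ is stable by definition of $\rho_*$. If $\rho\ge\rho_*$ and $|x-x_0|\ge3\rho$, then $B_\rho(x)$ is disjoint from $B_r(x_0)$, and is again stable.
\end{proof}

\subsection{Local estimates}

The constants in the next lemma do not depend on $\chi$ or on the mass.

\begin{lemma}[Estimates on a stable ball]\label{lem:local}
Let $(u,v)$ be an equilibrium of mass $M$, and let $B_\rho=B_\rho(x)$ be stable, with $\rho\le\diam\Omega$. Then, with $C=C(\Omega)$,
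\begin{align}
 \int_{B_{\rho/2}}\chi(u)&\le C\rho^{n-2},\label{eq:loc1}\\
 \int_{B_{\rho/2}}(|\nabla v|^2+v^2+uv)&\le CM^2\rho^{2-n},\label{eq:loc2}\\
 \int_Au&\le CM\bigl(|A|/\rho^n\bigr)^{1/(2n)}
 \quad\text{for measurable }A\subset B_{\rho/2}.\label{eq:loc3}
\end{align}
\end{lemma}
\begin{proof}
Testing stability with a cutoff function gives \eqref{eq:loc1}. For the other estimates, set
\[
 \beta=M\rho^{1-n},\qquad\psi=(|\nabla v|^2+\beta^2)^{1/2},\qquad
 \A^2=|\nabla^2v|^2-|\nabla\psi|^2,\qquad e=\psi^2+\rho^{-2}v^2.
\]

\emph{Step 1: pointwise inequalities.} Since $\nabla\psi=\nabla^2v\,\nabla v/\psi$, we have $\A^2\ge\beta^2|\nabla^2v|^2/\psi^2$, that is,
\begin{equation}\label{eq:point1}
 |\nabla^2v|\le\psi\A/\beta.
\end{equation}
At a given point choose orthonormal coordinates in which $\nabla v$ is a multiple of the first basis vector. Then $|\nabla\psi|\le|\nabla\partial_1v|$, so $\A^2\ge\sum_{i\ge2}|\nabla\partial_iv|^2$. Thus $\A$ controls every entry of the Hessian except $\partial_{11}v$, and $|\partial_{11}v-\Delta v|\le C\A$. It follows that
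\[
 |\nabla^2v|\le|\Delta v|+C\A,\qquad
 \Bigl|\diver(\psi\nabla v)-\Bigl(\psi+\frac{|\nabla v|^2}{\psi}\Bigr)\Delta v\Bigr|\le C\psi\A.
\]
Substituting $\Delta v=v-u$ gives
\begin{equation}\label{eq:point2}
 \psi u\le-\diver(\psi\nabla v)+2\psi v+C\psi\A,\qquad
 |\nabla e|\le C\psi(u+v+\A)+\rho^{-1}e.
\end{equation}

\emph{Step 2: use stability.} Let $\rho/2\le s<t\le\rho$ and $\delta=t-s$. Choose a Lipschitz cutoff $0\le\zeta\le1$ that equals one on $B_s$, vanishes outside $B_t$, and satisfies $|\nabla\zeta|\le1/\delta$. Put
\[
 I_0=\int_{B_t}e,\qquad I_1=\int|\nabla e|\zeta^2,\qquad I_2=\int\A^2\zeta^2.
\]
Differentiating \eqref{eq:stat} gives $\Delta\nabla v=(1-\chi(u))\nabla v$. Hence $\psi\Delta\psi=\A^2+(1-\chi(u))|\nabla v|^2$, and integration by parts yields
\[
 0\le Q_0(\psi\zeta)=\int\psi^2|\nabla\zeta|^2-I_2+\beta^2\int(1-\chi(u))\zeta^2
 +\frac12\int_{\partial\Omega}\zeta^2\partial_\nu|\nabla v|^2.
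\]
The term containing $\chi(u)$ is nonpositive. The Neumann condition gives $\partial_\nu|\nabla v|^2\le C|\nabla v|^2$ on $\partial\Omega$. Applying the $W^{1,1}$ trace inequality to $e\zeta^2$, we obtain
\[
 I_2\le C\delta^{-2}I_0+CI_1.
\]
Now multiply the two inequalities in \eqref{eq:point2} by $\zeta^2$ and integrate. There is no boundary term, and $\psi v\le\rho e$. The result is
\[
 I_1\le C\delta^{-1}I_0+C(I_0I_2)^{1/2}.
\]
Young's inequality combines these two bounds into
\begin{equation}\label{eq:I}
 I_1\le C\delta^{-1}I_0,\qquad I_2\le C\delta^{-2}I_0.
\end{equation}

\emph{Step 3: higher integrability.} Let $N(s)=\|e\|_{L^{n/(n-1)}(B_s)}$. By \eqref{eq:L1}, $\int_{B_\rho}e^{1/2}\le CM\rho$. The Sobolev inequality for $e\zeta^2$, followed by the H\"older and Young inequalities, gives
\[
 N(s)\le C\delta^{-1}I_0
 \le C\delta^{-1}N(t)^{\frac n{n+1}}(M\rho)^{\frac2{n+1}}
 \le\tfrac12N(t)+C(t-s)^{-n-1}M^2\rho^2.
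\]
The function $N$ is bounded. The usual iteration over radii increasing geometrically to $\rho$ \cite[Chapter~V, Lemma~3.1]{Gia} therefore gives $N(3\rho/4)\le CM^2\rho^{1-n}$. By H\"older's inequality,
\begin{equation}\label{eq:eA}
 \int_Ae\le CM^2\rho^{2-n}\bigl(|A|/\rho^n\bigr)^{1/n}
 \qquad(A\subset B_{3\rho/4}).
\end{equation}

\emph{Step 4: estimate the density.} Take $s=\rho/2$ and $t=3\rho/4$. Testing $-\Delta v+v=u$ with $v\zeta^2$ gives $\int uv\zeta^2\le CI_0$. Thus \eqref{eq:eA} implies \eqref{eq:loc2}.

By \eqref{eq:I} and \eqref{eq:eA}, we also have $I_2\le CM^2\rho^{-n}$. Since $u\le v+\sqrt n\,|\nabla^2v|$, inequality \eqref{eq:point1} gives, for $A\subset B_{\rho/2}$,
\[
 \int_Au\le\bigl(\rho|A|^{1/2}+C\beta^{-1}I_2^{1/2}\bigr)\Bigl(\int_Ae\Bigr)^{1/2}
 \le C\rho^{n/2-1}\Bigl(\int_Ae\Bigr)^{1/2}.
\]
Together with \eqref{eq:eA}, this is \eqref{eq:loc3}.
\end{proof}

\subsection{Absence of mass concentration}

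Let $(u,v)$ be a semistable equilibrium of mass $M$, with $x_0$ as in Lemma~\ref{lem:point}. The annulus $A_r=B_{2r}(x_0)\setminus B_r(x_0)$ is covered by a bounded number of balls $B_{r/6}(x)$ with $x\in A_r$. Each $B_{r/3}(x)$ is stable. Summing \eqref{eq:loc2} over dyadic annuli gives
\begin{equation}\label{eq:outer}
 \int_{\Omega\setminus B_r(x_0)}(|\nabla v|^2+v^2+uv)\le C_1M^2r^{2-n}.
\end{equation}

Put $\kappa(s)=\inf_{\tau\ge s}\tau^{-2/n}\chi(\tau)$. For $\delta>0$ and $s=\delta Mr^{-n}$, estimate \eqref{eq:loc1} gives
\[
 |A_r\cap\{u>s\}|\le\frac{Cr^{n-2}}{\kappa(s)s^{2/n}}=\frac{Cr^n}{\kappa(s)(\delta M)^{2/n}}.
\]
Applying \eqref{eq:loc3} to this set, and using $u\le s$ on the rest of $A_r$, we find
\begin{equation}\label{eq:annulus}
 \frac1M\int_{A_r}u\le C\delta+C\bigl[\kappa(\delta Mr^{-n})(\delta M)^{2/n}\bigr]^{-1/(2n)}.
\end{equation}

Let $r_0<R_0\le\diam\Omega$ be the radii for which $B_{r_0}(x_0)$ carries mass $M/2$ and $B_{R_0}(x_0)$ carries mass $3M/4$.

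\begin{lemma}[Two bounds for the multiplier]\label{lem:mu}
With positive constants depending only on $\Omega$,
\begin{equation}\label{eq:mu}
 g\Bigl(\frac M{8|\Omega|}\Bigr)-CMR_0^{2-n}\le\mu\le g(CMr_0^{-n})-cMr_0^{2-n}.
\end{equation}
\end{lemma}
\begin{proof}
The exterior of $B_{R_0}(x_0)$ carries mass $M/4$. By \eqref{eq:outer}, at most $M/8$ of this mass lies where $v>8C_1MR_0^{2-n}$. Hence there is a point with $v\le8C_1MR_0^{2-n}$ and $u\ge M/(8|\Omega|)$. Evaluating $\mu=g(u)-v$ there gives the lower bound.

By \eqref{eq:Green}, $v\ge cMr_0^{2-n}$ throughout $B_{r_0}(x_0)$. At some point of this ball, $u$ is at most its average, so $u\le CMr_0^{-n}$. This gives the upper bound.
\end{proof}

\begin{proposition}\label{prop:noconc}
There is no sequence of semistable equilibria along which either
\begin{enumerate}
\item \eqref{eq:crit} holds and $M\to\infty$, or
\item \eqref{eq:super} holds, $M$ is fixed, and $R_0\to0$.
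\end{enumerate}
\end{proposition}
\begin{proof}
We suppress the index of the sequence. In both cases, for each fixed $\delta>0$, the bracket in \eqref{eq:annulus} tends to infinity uniformly for $r\le R_0$. Therefore
\[
 \sup_{r\le R_0}\frac1M\int_{A_r}u\longrightarrow0.
\]
The region $B_{R_0}(x_0)\setminus B_{r_0}(x_0)$ carries mass $M/4$. It is covered by at most $1+\log_2(R_0/r_0)$ such annuli. Hence $r_0/R_0\to0$, and in particular $Mr_0^{2-n}\to\infty$.

As $s\to\infty$, we have $g(s)=O(s^{1-2/n})$ under \eqref{eq:crit} and $g(s)=o(s^{1-2/n})$ under \eqref{eq:super}. In either case of the proposition this gives
\[
 g(CMr_0^{-n})=o(Mr_0^{2-n}).
\]
Also $g(M/(8|\Omega|))$ is bounded below. Dividing \eqref{eq:mu} by $Mr_0^{2-n}$ now yields $c\le C(r_0/R_0)^{n-2}+o(1)$, a contradiction.
\end{proof}

\subsection{The energy bound}

\begin{proof}[Proof of Theorem~\ref{thm:semistable} for $n\ge3$]
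Part (i) is Proposition~\ref{prop:noconc}(i). For (ii), suppose that $\F\to-\infty$ along a sequence of semistable equilibria of mass $M$. Since $G\ge0$, \eqref{eq:Fstat} gives $\mathcal E\to\infty$.

By Proposition~\ref{prop:noconc}(ii), $R_0$ is bounded away from zero, so \eqref{eq:mu} bounds $\mu$ from below. Evaluating $g(u)-v$ at a minimum point of $u$ gives $\mu\le g(M/|\Omega|)$. Thus $\mu$ is bounded.

Since $g(u)\ge\mu$ and $g(0+)=-\infty$, the densities have a common positive lower bound. Hence $P(u)\ge-C$. Together with $P(u)\le ug(u)=uv+\mu u$, this gives
\begin{equation}\label{eq:P}
 |P(u)|\le C(1+u+uv).
\end{equation}
Moreover $\int v^2=o(\mathcal E)$, by interpolation between $\|v\|_1=M$ and $\|v\|_{H^1}^2=\mathcal E$.

Pass to a subsequence along which $x_0\to x_\infty\in\overline\Omega$. Choose a smooth vector field $Z$ on $\overline\Omega$, tangent to $\partial\Omega$, with Jacobian matrix $\nabla Z(x_\infty)=I$. If $x_\infty$ is interior, cut off the field $x-x_\infty$. If $x_\infty\in\partial\Omega$, do the same in coordinates that flatten the boundary.

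Multiply $-\Delta v+v=u$ by $Z\cdot\nabla v$ and use $u\nabla v=\nabla P(u)$. All boundary terms vanish, leaving
\[
 \int\nabla v\cdot(\nabla Z)\nabla v
 =\int\Bigl(\tfrac12|\nabla v|^2+\tfrac12v^2-P(u)\Bigr)\diver Z.
\]
By \eqref{eq:outer} and \eqref{eq:P}, the integrals of $|\nabla v|^2$ and $|P(u)|$ are $O(\mathcal E)$ over $\Omega$. Outside any fixed neighborhood of $x_\infty$ they are $O(1)$. After division by $\mathcal E$, the identity therefore becomes
\[
 1=\frac n2-\frac n{\mathcal E}\int P(u)+o(1).
\]
Inserting this into \eqref{eq:Fstat} gives $\F/\mathcal E\to1/n>0$. This contradicts $\F\to-\infty$.
\end{proof}

\section{The semiflow}\label{sec:flow}

\subsection{Local evolution and bounded trajectories}

The diffusion matrix of \eqref{eq:KS} is triangular with positive diagonal. By Amann's theory \cite{Am90}, \cite[Sections~14--15]{Am93}, the system generates a smooth local semiflow $\Phi_t$ on $X_M$. In particular, $\{T_{\max}>T\}$ is open and $\Phi_T$ is $C^1$ on this set. Solutions are smooth for $t>0$, and relatively compact orbits are global.

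\begin{lemma}\label{lem:compact}
A bounded solution is global. For $t\ge1$ it is bounded in every $C^k(\overline\Omega)$, and both components are bounded away from zero.
\end{lemma}
\begin{proof}
We work away from $t=0$. The bound on $u$ bounds $v$ and $\nabla v$. The first equation is then the uniformly parabolic linear equation
\[
 u_t=\diver\bigl(a(v)D(u)\nabla u-u\,\mathbf b\bigr),\qquad
 \mathbf b=a(v)\frac{S(u)}u\nabla v,
\]
with bounded drift and no-flux boundary condition. We use the standard scalar estimates of \cite{Lie}. The De Giorgi--Nash estimate gives a uniform H\"older bound for $u$. Schauder estimates, applied to the two equations in turn, then bound all derivatives.

The Harnack inequality and $\int u=M$ give a positive lower bound for $u$. Comparison gives one for $v$. Thus the orbit is relatively compact in $X_M$.
\end{proof}

\subsection{Convergence}

We use the following form of the \L{}ojasiewicz--Simon inequality \cite[Theorem~2]{FM}. Let $\mathscr X\subset\mathscr Y\subset L^2$ be continuously embedded Banach spaces. Let $J$ be an analytic function near a critical point $v_*\in\mathscr X$. Suppose that its $L^2$ gradient $\mathcal M$ is analytic with values in $\mathscr Y$, and that $\mathcal M'(v_*):\mathscr X\to\mathscr Y$ is Fredholm of index zero. Then, for some $\theta\in(0,1/2]$ and all $v$ near $v_*$,
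\begin{equation}\label{eq:LS}
 |J(v)-J(v_*)|^{1-\theta}\le C\|\mathcal M(v)\|_{\mathscr Y}.
\end{equation}

\begin{proposition}[Convergence of bounded trajectories]\label{prop:conv}
Every bounded solution converges in $X_M$ to an equilibrium.
\end{proposition}
\begin{proof}
Write $z=(u,v)$. By Lemma~\ref{lem:compact} and \eqref{eq:diss}, $z(t_j)$ converges smoothly to an equilibrium $z_*=(u_*,v_*)$ along some sequence $t_j\to\infty$. Moreover $h(t):=\F(z(t))-\F(z_*)$ decreases to zero. We may assume $h>0$, since otherwise the solution is eventually stationary.

\emph{Step 1: eliminate the density.} The function $g^{-1}$ is analytic and has positive derivative. For $v$ uniformly close to $v_*$, the implicit function theorem gives an analytic function $\mu(v)$ such that
\[
 U(v)=g^{-1}(v+\mu(v))\quad\text{satisfies}\quad\int U(v)=M,\qquad U(v_*)=u_*.
\]
Set $J(v)=\F(U(v),v)$ on $\mathscr X=\{v\in W^{2,p}:\partial_\nu v=0\}$, and let $\mathscr Y=L^p$. Since $g(U(v))-v$ is constant and the mass is fixed, the gradient of $J$ is
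\[
 \mathcal M(v)=-\Delta v+v-U(v).
\]
Its derivative is a compact perturbation of $-\Delta+1$, so \eqref{eq:LS} applies.

\emph{Step 2: compare with the dissipation.} Consider times $t\ge1$ at which $z(t)$ is close to $z_*$ in $C^2$, and write $U=U(v)$. Monotonicity of $g$ and the Poincar\'e inequality give
\[
 c\|u-U\|_2^2\le\int(g(u)-g(U))(u-U)=\int(g(u)-v)(u-U)
 \le C\mathcal D^{1/2}\|u-U\|_2.
\]
Hence $\|u-U\|_2\le C\mathcal D^{1/2}$. It follows that $\|\mathcal M(v)\|_2\le C\mathcal D^{1/2}$ and
\[
 \F(u,v)-J(v)=\int\bigl(G(u)-G(U)-g(U)(u-U)\bigr)\le C\mathcal D.
\]
Along the orbit, $\mathcal M(v)$ is bounded in every $C^k$. Interpolation therefore gives $\|\mathcal M(v)\|_p\le C\|\mathcal M(v)\|_2^{1-\theta/2}$. Since $\mathcal D$ is bounded, \eqref{eq:LS} yields
\[
 h^{1-\vartheta}\le C\mathcal D^{1/2},\qquad
 1-\vartheta=\frac{1-\theta}{1-\theta/2}\in(1/2,1).
\]

\emph{Step 3: finite length.} Let $\|\cdot\|_*$ be the norm of $(H^1)'\times L^2$. The equations give $\|z_t\|_*\le C\mathcal D^{1/2}$. As long as $z(t)$ is close to $z_*$, we conclude that
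\[
 \|z_t\|_*\le-C\frac d{dt}h^\vartheta.
\]
Thus $\|z(t)-z_*\|_*\le\|z(t_j)-z_*\|_*+Ch(t_j)^\vartheta$ from time $t_j$ until the first exit from a fixed small $C^2$ neighborhood of $z_*$. On the compact closure of $\{z(t):t\ge1\}$, the norms $\|\cdot\|_*$ and $C^2$ define the same topology. For large $j$ there is therefore no exit, and letting $j\to\infty$ proves convergence.
\end{proof}

\subsection{Dense range of the linearized flow}

Call a datum \emph{regular} if it is smooth and both components satisfy the Neumann condition. Applying the Neumann heat semigroup for a short time shows that regular data are dense in $X_M$.

\begin{proposition}[Dense range]\label{prop:dense}
If $z_0\in X_M$ is regular and $0<T<T_{\max}(z_0)$, then $\Phi_T'(z_0):E\to E$ has dense range.
\end{proposition}
\begin{proof}
By Schauder theory, the solution belongs to $C^{2+\alpha,1+\alpha/2}(\overline\Omega\times[0,T])$ for some $\alpha>0$. The linearized system is
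\[
 \eta_t=\diver(d\nabla\eta+b_1\eta+b_2k-\sigma\nabla k),\qquad k_t=\Delta k-k+\eta,
\]
with Neumann conditions, where
\[
 d=aD,\qquad\sigma=aS,\qquad b_1=a(D'\nabla u-S'\nabla v),\qquad b_2=a'(D\nabla u-S\nabla v).
\]
These coefficients and $d_t$ are bounded, $d$ is uniformly positive, and $b_1,b_2$ are tangent to $\partial\Omega$.

\emph{Step 1: a symmetric principal part.} We measure $k$ with one more derivative than $\eta$. Set
\[
 \mathscr H=L^2_0\times H^1,\qquad
 \mathscr V=(H^1\cap L^2_0)\times\{k\in H^2:\partial_\nu k=0\}.
\]
For $y=(\eta,k)$ and $w=(\xi,l)$, the system reads $(y',w)_{\mathscr H}+\mathfrak a(t;y,w)+\mathfrak r(t;y,w)=0$, where
\begin{align*}
 \mathfrak a&=\int d\,\nabla\eta\cdot\nabla\xi+\int(k-\Delta k)(l-\Delta l),\\
 \mathfrak r&=\int(b_1\eta+b_2k-\sigma\nabla k)\cdot\nabla\xi-\int\eta\,(l-\Delta l).
\end{align*}
The form $\mathfrak a$ is symmetric, coercive on $\mathscr V$, and $C^1$ in time. The remainder satisfies
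\begin{equation}\label{eq:r}
 |\mathfrak r(t;y,w)|\le C\|y\|_{\mathscr H}\|w\|_{\mathscr V}.
\end{equation}
By Lions's theorem \cite{Lions}, the system has an evolution operator $\mathcal U(t,s)$ on $\mathscr H$. By uniqueness, $\mathcal U(t,0)$ restricts to $\Phi_t'(z_0)$ on $E$.

\emph{Step 2: backward uniqueness.} Fix $t_1\in(0,T]$ and let $w(t)=\mathcal U(t_1,t_1-t)^*w_0$. By \eqref{eq:r},
\[
 w'+\mathscr A(t)w=f,\qquad\|f\|\le C\|w\|_{\mathscr V}.
\]
Here $\mathscr A(t)$ is the self-adjoint operator of $\mathfrak a(t_1-t)$, and unlabelled norms are those of $\mathscr H$. Maximal regularity for symmetric forms \cite{Lions} gives $w',\mathscr Aw\in L^2(\delta,t_1;\mathscr H)$ for every $\delta>0$.

We now use the frequency argument of \cite{LM,BT}. Where $w\ne0$, the quotient $N=\mathfrak a(w,w)/\|w\|^2$ satisfies
\[
 N'\le CN+\frac{-2\|(\mathscr A-N)w\|^2+2((\mathscr A-N)w,f)}{\|w\|^2}\le C'N,
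 \qquad(\log\|w\|^2)'\ge-2N-C\sqrt N.
\]
If $w_0\ne0$, then $w(\delta)\ne0$ for small $\delta$. The first inequality bounds $N$ from time $\delta$ onward, and the second then prevents $w$ from reaching zero. Thus $\mathcal U(t_1,0)^*$ is injective. Since $E$ is dense in $\mathscr H$, the space $\mathcal U(t_1,0)E$ is dense in $\mathscr H$.

\emph{Step 3: return to $E$.} For $0<t_1<T$, parabolic smoothing makes $\mathcal U(T,t_1):\mathscr H\to E$ bounded. By Step 2, the closure of $\mathcal U(T,0)E$ in $E$ contains $\mathcal U(T,t_1)y$ for every $y\in E$. If $y$ is smooth and satisfies the Neumann conditions, then $\mathcal U(T,t_1)y\to y$ in $E$ as $t_1\uparrow T$. Such $y$ are dense in $E$.
\end{proof}

\section{Unstable equilibria attract a meagre set}\label{sec:meagre}

\begin{proposition}\label{prop:meagre}
The data in $X_M$ whose solutions converge to an unstable equilibrium form a meagre set.
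\end{proposition}
\begin{proof}
\emph{Step 1: a cone condition.} Let $z_*$ be an unstable equilibrium. The operator $L=\Phi_1'(z_*)$ is compact by parabolic smoothing. By Lemma~\ref{lem:mode} it has an eigenvalue larger than one. Choose $1<\tau_1<\tau_2$ below this eigenvalue, with no spectrum of modulus in $[\tau_1,\tau_2]$.

This gives an invariant splitting $E=E_+\oplus E_-$ with $E_+\ne\{0\}$. There is an equivalent norm $\|y\|=\max(\|y_+\|,\|y_-\|)$ for which
\[
 \|Ly_+\|\ge\tau_2\|y_+\|,\qquad\|Ly_-\|\le\tau_1\|y_-\|.
\]
Fix $0<\eps<(\tau_2-\tau_1)/2$. Choose a closed ball $V\subset\{T_{\max}>1\}$ about $z_*$ on which $\|\Phi_1'-L\|\le\eps$. The set
\[
 \mathcal N=\{z:\Phi_j(z)\text{ is defined and lies in }V\text{ for all integers }j\ge0\}
\]
is closed. We claim that the difference of any two points of $\mathcal N$ lies in the closed cone
\[
 \mathcal C=\{y\in E:\|y_+\|\le\|y_-\|\}.
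\]
Indeed, suppose the difference $y$ has $\|y_+\|>\|y_-\|$. The difference $\tilde y$ of the images under $\Phi_1$ then satisfies
\[
 \|\tilde y_+\|\ge(\tau_2-\eps)\|y_+\|>(\tau_1+\eps)\|y_+\|\ge\|\tilde y_-\|.
\]
Iterating gives exponential separation, which is impossible inside $V$.

\emph{Step 2: preimages are nowhere dense.} For an integer $j\ge1$, the set $\Phi_j^{-1}(\mathcal N)$ is relatively closed in the open set $\{T_{\max}>j\}$. If it had nonempty interior, that interior would contain a regular datum $z_0$. Taking difference quotients at $z_0$ would place the range of $\Phi_j'(z_0)$ in $\mathcal C$. Since $\mathcal C$ is closed and is not all of $E$, this contradicts Proposition~\ref{prop:dense}. Hence $\Phi_j^{-1}(\mathcal N)$ is nowhere dense.

\emph{Step 3: a countable cover.} The space $X_M$ is separable. The interiors of countably many balls $V_i$ from Step 1 therefore cover all unstable equilibria. A solution converging to an unstable equilibrium eventually stays in one $V_i$. Its datum belongs to the meagre set $\bigcup_{i,j}\Phi_j^{-1}(\mathcal N_i)$.
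\end{proof}

\section{Proofs of the main theorems}

It remains to produce data of low energy.

\begin{lemma}[Low-energy data]\label{lem:data}
Under \eqref{eq:super}, for all $M,K>0$ the set $\{\F<-K\}$ is dense in $X_M$ for the norm of $L^1\times W^{1,1}$.
\end{lemma}
\begin{proof}
Fix $(u_0,v_0)\in X_M$ and a Euclidean ball of center $x_1$ and radius $R$ contained in $\Omega$. Let $\Gamma(|x|)$ be the fundamental solution of $-\Delta$ on $\R^n$. For $\eps<R$, set
\[
 w_\eps(x)=\bigl(\Gamma(\max\{|x-x_1|,\eps\})-\Gamma(R)\bigr)_+,\qquad
 L_\eps=\Gamma(\eps)-\Gamma(R).
\]
Then $\int|\nabla w_\eps|^2=L_\eps$, $\int w_\eps^2\le CL_\eps$ and $\|w_\eps\|_{W^{1,1}}\le C$.

Choose a smooth probability density $\varphi_\eps\le C\eps^{-n}$ supported in $B_\eps(x_1)$. For $\delta\in(0,1)$ and $b>0$, put
\[
 u_\eps=(1-\delta)u_0+\delta M\varphi_\eps,\qquad v_\eps=v_0+bw_\eps.
\]
This pair lies in $X_M$, at distance at most $2\delta M+Cb$ from $(u_0,v_0)$ in $L^1\times W^{1,1}$.

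Hypothesis \eqref{eq:super} gives $g(s)=o(s^{1-2/n})$ if $n\ge3$, and $g(s)=o(\log s)$ if $n=2$. Since $G(s)\le sg(s)$ for $s\ge1$, we obtain
\[
 \int G(u_\eps)\le C+Mg(C\eps^{-n})=o(L_\eps).
\]
Also $\int u_\eps v_\eps\ge\delta MbL_\eps$. Consequently
\[
 \F(u_\eps,v_\eps)\le(Cb^2-\delta Mb)L_\eps+o(L_\eps),
\]
where $C$ is independent of $b$ and $\delta$. Choose $\delta$ small and then $b$ small with $Cb<\delta M$. The right-hand side tends to $-\infty$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ from Theorem~\ref{thm:semistable}(ii). The set $\{\F<-K\}$ is open, and it is nonempty by Lemma~\ref{lem:data}. A bounded solution starting in this set converges to an equilibrium, by Proposition~\ref{prop:conv}. The limit has energy below $-K$, so it is unstable. Proposition~\ref{prop:meagre} proves (i).

By Baire's theorem, data with unbounded solutions are $W^{1,p}$-dense in $\{\F<-K\}$. Replacing such a datum by its state at a small positive time makes it smooth and moves it arbitrarily little. Lemma~\ref{lem:data} now gives (ii).
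\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
For $M>M_*$, every equilibrium in $X_M$ is unstable by Theorem~\ref{thm:semistable}(i). Propositions~\ref{prop:conv} and~\ref{prop:meagre} show that $\B_M$ is meagre.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:power} and~\ref{cor:local}]
For the power-law coefficients, $\chi(s)=s(1+s)^{q-m}$. Thus \eqref{eq:super} is equivalent to \eqref{eq:mq}, and \eqref{eq:crit} is equivalent to $m-q\le(n-2)/n$. If $q\le0$, then $S$ is bounded and $D$ decays at most algebraically. Under these conditions all classical solutions are global \cite{W19}.

The local sensing system is \eqref{eq:KS} with $a(v)=e^{-v}$, $D=1$ and $S(u)=u$. Here $\chi(s)=s$, which satisfies \eqref{eq:super} for $n\ge3$. Every solution with nonnegative data in $W^{1,p}(\Omega)^2$ is global by \cite[Theorem~1.1]{FS}. Theorems~\ref{thm:main} and~\ref{thm:large} give both corollaries.
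\end{proof}

\end{document}
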